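\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title{Phi and Primorials, Past Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand\e{\mathrm{e}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Po{\mathrm{Po}}
\newcommand\dtv{d_{\mathrm{TV}}}
\begin{document}

\begin{abstract}
Let $f(n,y)$ count the odd primes $p\le y$ that do not divide $\phi(n)$. Pollack and Pomerance showed that $f(n,y)$, for $n\le x$, is asymptotically Poisson when $y$ lies in a narrow window near $\log\log x/\log\log\log x$. We find the limit law from that window all the way to $y=x$. The total variation distance to Poisson has exact order $(\log x)^{-1/y}$, so the Poisson approximation holds precisely when $y=o(\log\log x)$. A single Gaussian law holds for all $y$ beyond the window. We also count the $n\le x$ with $\phi(n)$ divisible by every prime up to $y$, with an asymptotic formula for small $y$ and to within a factor $\e^{o(\pi(y))}$ for $y$ as large as $(\frac12-\epsilon)\log x$.
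\end{abstract}
\maketitle

\section{Introduction}
A prime $p$ divides Euler's function $\phi(n)$ as soon as $n$ has a prime factor $\ell\equiv1\pmod p$, and for small $p$ this nearly always happens. This article is about the primes that $\phi(n)$ misses. Choose $n\le x$ uniformly at random, and put
\[ f=f(n,y)=\#\{\text{odd primes }p\le y:\ p\nmid\phi(n)\}. \]
(The prime $2$ is missed only when $n\le2$.) How is $f$ distributed?

It is easy to make a guess. The number of prime factors of $n$ behaves like a Poisson variable $K$ with mean
\[ L=\log_2x, \]
where $\log_k$ is the $k$th iterate of the logarithm. Each factor avoids the class $1\bmod p$ with probability $\theta_p=1-1/(p-1)$. So, given $K$, the primes $p$ should be missed independently, with probabilities $\theta_p^K$. Accordingly we set
\[ q_p=\E\,\theta_p^K=\e^{-L/(p-1)},\qquad \lambda=\sum_{2<p\le y}q_p. \]

That a fixed prime is almost never missed goes back, in the version for the sum of divisors, to Alaoglu and Erd\H os \cite{AE}. Arguments of Erd\H os \cite{Er}, sharpened in \cite{EGPS,LP}, give $f=0$ almost always when $y$ is a small multiple of $L/\log L$. Pollack and Pomerance \cite{PP} located the threshold. With
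\[ A=\frac L{\log L}+\frac{3L\log_2L}{(\log L)^2},\qquad B=\frac L{(\log L)^2}, \]
they proved that for $y=A+\Lambda B$, with $\Lambda$ fixed, $f$ converges in distribution to the Poisson law $\Po(\e^\Lambda)$. Here $\lambda\to\e^\Lambda$. At the other extreme, $y=x$, Erd\H os and Pomerance \cite{EP} showed that the number of primes dividing $\phi(n)$ is asymptotically normal, with mean $\frac12L^2$ and variance $\frac13L^3$. Poisson models for prime factors in disjoint sets are developed by Ford \cite{Fo}, and are applied to the exponents in the factorization of $\phi(n)$ in \cite{GI}.

If $\lambda\to0$, then $f=0$ almost always, by \cite{PP}. Our first two theorems treat all remaining $y\le x$. Write $\dtv(X,Y)=\sup_I|\PP(X\in I)-\PP(Y\in I)|$, the supremum being over all sets $I$.

\begin{thm}\label{thm:poisson}
Fix $\lambda_0>0$. For large $x$, and uniformly for all $y\le x$ with $\lambda\ge\lambda_0$,
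\[ \dtv(f,\Po(\lambda))\asymp\e^{-L/y}. \]
If $\lambda\to\infty$ and $y=o(L)$, this distance is $\sim\e^{-L/y}/\sqrt{8\pi\e}$. If $y\gg L$, then $f$ is at distance $\gg1$ from every Poisson law.
\end{thm}

In the window of \cite{PP}, the distance therefore has exact order $(\log_3x)^3/\log_2x$. To describe what happens further out, let
\[ V=\sum_{2<p\le y}q_p(1-q_p),\qquad H=\sum_{2<p\le y}\frac{q_p}p,\qquad \sigma^2=V+LH^2-\tfrac23H^3. \]

\begin{thm}\label{thm:gauss}
Let $y=y(x)\le x$ be any function for which $\lambda\to\infty$. Then $(f-\lambda-\frac12H^2)/\sigma$ converges in distribution to the standard normal law.
\end{thm}

The case $y=x$ is the theorem of Erd\H os and Pomerance.

Neither theorem gives an asymptotic formula for a rare event, such as $\phi(n)$ being divisible by the primorial $y\#=\prod_{\ell\le y}\ell$ once $\lambda$ is large. For that we show that the guess above is accurate in the sense of relative error. If $\Ss$ is a set of odd primes up to $y$, let $\PP(\Ss)$ be the proportion of $n\le x$ for which $\Ss$ is exactly the set counted by $f$. The prediction for $\PP(\Ss)$ is
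\[ M(\Ss)=\sum_{k\ge0}\e^{-L}\frac{L^k}{k!}M_k(\Ss),\quad\text{where}\quad M_k(\Ss)=\prod_{p\in\Ss}\theta_p^k\prod_{\substack{2<p\le y\\ p\notin\Ss}}(1-\theta_p^k). \]

\begin{thm}\label{thm:local}
If $y=o(L\log L/\log_2L)$ and $\sum_{p\in\Ss}1/p=o(1/\log_2L)$, then $\PP(\Ss)\sim M(\Ss)$. The range of $y$ is best possible: for each small fixed $\delta>0$, the formula fails for $\Ss=\emptyset$ and $y=\delta L\log L/\log_2L$.
\end{thm}

One consequence is that the formula of \cite{PP} for $\PP(f=k)$ stays true until $y$ has doubled, where it acquires a new factor. Put $\lambda^*=\sum_{2<p\le y}q_p^2$.

\begin{cor}\label{cor:double}
Fix an integer $k\ge0$, a real $\Lambda$, and $\lambda_0>0$. If $\lambda\ge\lambda_0$ and $y\le2(A+\Lambda B)$, then
\[ \PP(f=k)\sim\e^{-\lambda^*/2}\cdot\e^{-\lambda}\frac{\lambda^k}{k!}. \]
When $y=2(A+\Lambda B)$, we have $\lambda^*/2\to\e^\Lambda$.
\end{cor}

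Our last theorem starts inside the range of Theorem \ref{thm:local} and continues until $y\#$ is nearly $\sqrt x$.

\begin{thm}\label{thm:large}
Fix $\epsilon>0$, and suppose that $L\sqrt{\log L}\le y\le(\frac12-\epsilon)\log x$. Define $\kappa>L$ by $\kappa\log(\kappa/L)=\pi(y)$. Then
\[ \PP(y\#\mid\phi(n))=(\kappa/y)^{\pi(y)}\exp\big(\kappa-L+o(\pi(y))\big). \]
The upper bound holds for all $y\ge L\sqrt{\log L}$.
\end{thm}

For example, if $y=c\log x$ with $0<c<\frac12$, this proportion is
\[ \exp\big(-(2c+o(1))\log x\log_3x/\log_2x\big). \]
For $c>1$ it is zero when $x$ is large. We do not obtain the lower bound for $\frac12\le c<1$; see \S\ref{sec:open}.

The first three theorems rest on a count of the $n$ with $\phi(n)$ prime to a given $d$, carried out in \S\ref{sec:coprime}. Its error term is small enough to survive inclusion--exclusion over all $d\mid y\#$, which yields Theorem \ref{thm:local} in \S\ref{sec:local}. The Poisson and Gaussian laws follow in \S\S\ref{sec:poisson}--\ref{sec:gauss}. Theorem \ref{thm:large} is proved by a separate argument in \S\ref{sec:large}.

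\subsection*{Notation} The letters $\ell$ and $p$ denote primes, and $p$ is odd until \S\ref{sec:large}. We write $P$ for the product of the odd primes up to $y$, and $\omega(d)$ for the number of primes dividing $d$. The letter $C$ denotes an absolute constant, not always the same. Throughout, $K$ is Poisson with mean $L$. We use the Chernoff bounds $\PP(K<L/2)\le\e^{-0.15L}$ and
\begin{equation}\label{eq:tail}
\PP(K=k)\le\exp\big(-\tfrac13\min\{(k-L)^2/L,\ |k-L|\}\big).
\end{equation}

\section{Totients prime to a given number}\label{sec:coprime}
Let $S(t;d)$ be the sum of $1/\ell$ over the primes $\ell\le t$ with $\ell\equiv1\pmod d$.

\begin{lem}\label{lem:S}
For $t\ge3$ and $d\ge1$,
\[ S(t;d)\ll\frac{\log_2(3t)}{\phi(d)}\qquad\text{and}\qquad S(t;d)=\frac{\log_2t+O(\log(2d))}{\phi(d)}. \]
\end{lem}
\begin{proof}
The first estimate comes from the Brun--Titchmarsh inequality by partial summation. The second is due to Norton \cite[p.~699]{No} and Pomerance \cite[Remark 1]{Pom}.
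\end{proof}

To reach the full range in Theorem \ref{thm:local} we need to do better than $\log(2d)$. Put
\[ \gamma(a)=\lim_{t\to\infty}\Big(S(t;a)-\frac{\log_2t}{\phi(a)}\Big). \]

\begin{lem}\label{lem:gamma}
There is a set $\Ee$ of primes, with $O(\log t)$ members up to $t$, for which the following holds. Let $b_p=(\log p)/p$ for $p\in\Ee$, and $b_p=\log_2(3p)/p$ otherwise. Then for odd squarefree $a>1$,
\[ |\gamma(a)|+\frac1{\phi(a)}\le\prod_{p\mid a}Cb_p. \]
\end{lem}
\begin{proof}
We use three classical facts from \cite[Chapter 11]{MV}, in which $c>0$ is absolute. First,
\[ \pi(t;a,1)=\frac{\mathrm{li}(t)-\mathrm{li}(t^\beta)}{\phi(a)}+O\big(t\e^{-c\sqrt{\log t}}\big), \]
where the term with $\beta$ is present only if a quadratic character mod $a$ has an exceptional zero $\beta$. Second, $1-\beta\gg1/r$, where $r\mid a$ is the conductor of that character. Third, real zeros belonging to quadratic characters of distinct conductors $r,r'$ cannot both exceed $1-c/\log(rr')$.

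Let $t_0=\exp((\log 3a)^3)$. Using Lemma \ref{lem:S} up to $t_0$ and the first fact beyond it, we get
\[ \phi(a)|\gamma(a)|\ll\log_2(3a)+\int_{t_0}^\infty\frac{t^{\beta-2}}{\log t}\,\mathrm dt. \]
The integral is $O(1)$ unless $1-\beta<(\log3a)^{-3}$, and by the second fact it is always $O(\log r)$. List as $r_1<r_2<\cdots$ the odd squarefree conductors $r$ whose quadratic character has a real zero exceeding $1-(\log3r)^{-3}$. By the third fact, $r_{i+1}>r_i^2$ for large $i$. Let $\Ee$ consist of the largest prime factors of the $r_i$. A squarefree number with no prime factor above $t$ is at most $4^t$, so $\Ee$ has $O(\log t)$ members up to $t$. We now have
\[ \phi(a)|\gamma(a)|\ll\log_2(3a)+\omega(a)\sum_{p\mid a,\ p\in\Ee}\log p. \]
Since $\log_2(3a)\le\log\omega(a)+\max_{p\mid a}\log_2(3p)$, the lemma follows.
\end{proof}

Note that $\sum_{p\in\Ee}b_p$ converges. For odd squarefree $d$, let
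\[ \alpha(d)=\prod_{p\mid d}\theta_p=\sum_{a\mid d}\frac{(-1)^{\omega(a)}}{\phi(a)},\qquad\text{so that}\qquad \E\,\alpha(d)^K=(\log x)^{\alpha(d)-1}. \]
Uniform counts of the $n$ with $\gcd(\phi(n),d)=1$ go back to Scourfield \cite{Sc}; see also \cite{PSR}. What matters for us is part (ii) below, which describes how the leading constant varies with $d$.

\begin{prop}\label{prop:coprime}
There are real numbers $c(a)$, indexed by the odd squarefree $a$ and with $c(1)=1$, such that the following hold with $R(d)=\sum_{a\mid d}c(a)$.
\begin{enumerate}
\item Uniformly for $3\le y\le\exp((\log L)^2)$ and $d\mid P$,
\[ \PP(\gcd(\phi(n),d)=1)=R(d)\,\E\,\alpha(d)^K+O((\log x)^{-0.9}). \]
\item $|R(a)|\le C^{\omega(a)}$ and $|c(a)|\le\omega(a)!\prod_{p\mid a}Cb_p$.
\item $c(p)=-\gamma(p)+O(1/p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be the indicator function of $\gcd(\phi(n),d)=1$, and write $\alpha=\alpha(d)$. Then $g$ is multiplicative. Its Euler factor at $\ell$ is $1$ if $\gcd(\ell-1,d)>1$. Otherwise it is $1+\ell^{-s}$ or $(1-\ell^{-s})^{-1}$, according as $\ell\mid d$ or not. Thus the function $\Lambda_g$ defined by $g\log=g*\Lambda_g$ is bounded in absolute value by von Mangoldt's function. With $T=(\log L)^4$, we claim that for all $t\ge1$,
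\begin{equation}\label{eq:primes}
\sum_{r\le t}\Lambda_g(r)=\alpha t+O\big(t\min\{1,(T/\log t)^2\}\big).
\end{equation}
We may assume that $\log t\ge T\ge(\log y)^2$, and ignore proper prime powers. The error is then $\sum_{a\mid d}(-1)^{\omega(a)}(\vartheta(t;a,1)-t/\phi(a))$. The terms with $a\le t^{1/3}$ contribute $O(t/(\log t)^2)$, by the Bombieri--Vinogradov theorem. Each remaining term is $O(t\log t/\phi(a))$, and
\[ \sum_{a\mid P,\ a>t^{1/3}}\frac1{\phi(a)}\le t^{-1/(3\log y)}\prod_{p\le y}\Big(1+\frac3{p-1}\Big)\ll(\log t)^{3/2}\e^{-\frac13\sqrt{\log t}}. \]
This proves \eqref{eq:primes}.

We pass from primes to integers by Wirsing's method (compare \cite[Chapter 5]{HR}). Put $U(t)=\sum_{n\le t}g(n)/n$ and $I(t)=\int_1^tU(v)\,\mathrm dv/v$. By \eqref{eq:primes}, $\sum_{r\le t}\Lambda_g(r)/r=\alpha\log t+O(T)$, whence
\[ U(t)\log t-I(t)=\sum_{n\le t}\frac{g(n)\log n}n=\alpha I(t)+O(TU(t)). \]
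So for $\log t\ge CT$,
\[ \frac{\mathrm d\log I}{\mathrm d\log t}=\frac UI=\frac{1+\alpha}{\log t}+O\Big(\frac T{(\log t)^2}\Big). \]
Integrating gives $U(t)=c_d(\log t)^\alpha(1+O(T/\log t))$ for some $c_d>0$. Letting $s\downarrow1$ in $\sum g(n)n^{-s}$ shows that $c_d\Gamma(1+\alpha)$ equals
\[ \mathfrak S(d)=\prod_\ell\Big(1-\frac1\ell\Big)^{\alpha-g(\ell)}\prod_{\ell\mid d}\Big(1-\frac1{\ell^2}\Big)^{g(\ell)}. \]
By \eqref{eq:primes} again, $\sum_{n\le x}g(n)\log n=\alpha xU(x)+O(xT)$. Since $\sum_{n\le x}\log(x/n)\le x$ and $U(x)\ll\log x$, we obtain (i) with $R(d)=\mathfrak S(d)/\Gamma(\alpha(d))$. We define the $c(a)$ from $R$ by M\"obius inversion.

Next insert $g(\ell)=\sum_{a\mid\gcd(d,\ell-1)}(-1)^{\omega(a)}$ into $\log\mathfrak S(d)$. This gives
\[ \log\mathfrak S(d)=\sum_{1<a\mid d}\eta(a),\qquad\eta(a)=(-1)^{\omega(a)}\gamma(a)+O(1/\phi(a)), \]
with $\eta(a)$ independent of $d$. (The second product in $\mathfrak S$ affects $\eta(a)$ only if $a=\ell a'$ with $a'\mid\ell-1$. Then $\ell$ is the largest prime in $a$, and the contribution is $\ll\ell^{-2}<1/a$.) Taking $d=p$ gives (iii).

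For (ii), let $j=\omega(a)\ge1$, and consider the entire function of the $j$ variables $z_p$, $p\mid a$, given by
\[ F(z)=\exp\Big(\sum_{1<a'\mid a}\eta(a')\prod_{p\mid a'}z_p\Big)\Big/\,\Gamma\Big(\prod_{p\mid a}\Big(1-\frac{z_p}{p-1}\Big)\Big). \]
Its values on $\{0,1\}^j$ are the $R(d)$ with $d\mid a$. Hence, by Cauchy's formula,
\[ c(a)=\sum_{d\mid a}(-1)^{\omega(a/d)}R(d)=\frac1{(2\pi i)^j}\oint\cdots\oint F(z)\prod_{p\mid a}\frac{\mathrm dz_p}{z_p(z_p-1)}, \]
where we take the circles $|z_p|=2+1/(jb_p)$. On these circles,
\[ W:=\prod_{p\mid a}(1+Cb_p|z_p|)\le\exp\Big(C+2C\sum_{p\mid a}b_p\Big)\ll\sqrt j, \]
because a sum of $j$ of the $b_p$ is $O((\log_2(9j))^2)$. By Lemma \ref{lem:gamma} and the bound $1/\Gamma(s)\ll\exp(|s|^2)$, we have $|F|\ll\exp(W+W^2)\le\e^{O(j)}$ there. The maximum principle gives the bound for $R(a)$. The integral gives $|c(a)|\le\e^{O(j)}\prod_{p\mid a}(jb_p)$, and $j^j\le\e^jj!$.
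\end{proof}

We will use (ii) in the following form. Let $v_p\ge0$, and suppose that $\Delta=\sum_{p\le y}b_pv_p$ is less than a suitable absolute constant. Then for $j=1,2$,
\begin{equation}\label{eq:geom}
\sum_{a\mid P,\ \omega(a)\ge j}|c(a)|\prod_{p\mid a}v_p\le\sum_{i\ge j}(C\Delta)^i\ll\Delta^j.
\end{equation}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}
Suppose that $y\le L\log L/\log_2L$, so that $C^{\pi(y)}=(\log x)^{o(1)}$. Let $\Ss$ be any set of odd primes up to $y$, with product $s$. By inclusion--exclusion and Proposition \ref{prop:coprime},
\[ \PP(\Ss)=\E\sum_{d:\ s\mid d\mid P}(-1)^{\omega(d/s)}R(d)\alpha(d)^K+O((\log x)^{-0.8}). \]
The sum on $d$ is at most $C^{\pi(y)}$ in size, so the event $K<L/2$ contributes $O((\log x)^{-1/7})$. For $K\ge L/2$, put $w_p=\theta_p^K/(1-\theta_p^K)$ and expand $R(d)$. The coefficient of $c(a)$ is
\[ \prod_{p\mid s}\theta_p^K\prod_{p\mid a,\ p\nmid s}(-\theta_p^K)\prod_{p\le y,\ p\nmid as}(1-\theta_p^K)=M_K(\Ss)\prod_{p\mid a,\ p\nmid s}(-w_p). \]
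Separating the term $a=1$, we arrive at
\begin{equation}\label{eq:master}
\PP(\Ss)=M(\Ss)+\E\big[\mathbf 1_{K\ge L/2}\,M_K(\Ss)\rho_K(\Ss)\big]+O((\log x)^{-1/7}),
\end{equation}
where
\[ \rho_K(\Ss)=\sum_{1<a\mid P}c(a)\prod_{p\mid a,\ p\notin\Ss}(-w_p). \]
For $K\ge L/2$ we have $w_p\le1/(\e^{K/p}-1)\le2p/L$, and so
\begin{equation}\label{eq:bw}
\sum_{p\le y}b_pw_p\ll\frac{\pi(y)\log_2(3y)+(\log y)^2}L.
\end{equation}

Now assume the hypotheses of the theorem. Then \eqref{eq:bw} is $o(1)$. So is $\sum_{p\in\Ss}b_p$; for the primes in $\Ee$, note that $\min\Ss\to\infty$. By \eqref{eq:geom}, $\rho_K(\Ss)=o(1)$ uniformly for $K\ge L/2$. Keeping only $k=\lceil L\rceil$ in the definition of $M(\Ss)$, and using $1-\e^{-v}\ge v/(1+v)$, we find that
\begin{equation}\label{eq:Mlower}
M(\Ss)\gg L^{-1/2}\exp\Big(-3L\sum_{p\in\Ss}\frac1p-\pi(y)\log\Big(1+\frac yL\Big)\Big).
\end{equation}
The right side is $(\log x)^{-o(1)}$. Thus \eqref{eq:master} gives $\PP(\Ss)\sim M(\Ss)$.

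To see that the range is best possible, we first show that for $Y\ge2$,
\begin{equation}\label{eq:average}
\sum_{Y<p\le2Y}\Big|c(p)-\frac{\log_2p}p\Big|\ll\frac1{\log Y}.
\end{equation}
By Bombieri--Vinogradov and partial summation, replacing each $\gamma(p)$ by $S(Y^3;p)-\log_2(Y^3)/(p-1)$ causes a total error $O(1/\log Y)$. The upper bound sieve shows that $kp+1$ is prime for $\ll kY/(\phi(k)(\log Y)^2)$ primes $p\le2Y$. Hence
\[ \sum_{Y<p\le2Y}S(Y^3;p)\ll\sum_{k\le Y^2}\frac1{\phi(k)(\log Y)^2}\ll\frac1{\log Y}, \]
and \eqref{eq:average} follows from Proposition \ref{prop:coprime}(iii).

Take $y=\delta L\log L/\log_2L$, so that $\pi(y)\log_2y\sim\delta L$. If $L/2\le K\le2L$, then $w_p\asymp p/L$ for $p\ge L$, and \eqref{eq:average} gives $\sum_{p\le y}c(p)w_p\gg\delta$. By \eqref{eq:geom} and \eqref{eq:bw}, the composite $a$ contribute $O(\delta^2)$ to $\rho_K(\emptyset)$. So $-\rho_K(\emptyset)\gg\delta$ for these $K$, if $\delta$ is small. Also $\rho_K(\emptyset)=O(1)$ for $K>2L$, and $M(\emptyset)\ge(\log x)^{-2\delta}$ by \eqref{eq:Mlower}. Thus the other values of $K$ and the error in \eqref{eq:master} are negligible, and $\limsup\PP(\emptyset)/M(\emptyset)<1$. \qed

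\section{The Poisson range}\label{sec:poisson}
In this section $y\le L$ and $\lambda\ge\lambda_0$, and implied constants may depend on $\lambda_0$. Put $u=L/y$. Since $\lambda\le y\e^{-u}$, we have $1\le u\le2\log L$ for large $x$.

For $|t-L|\le L^{2/3}$ and $p\le L/(\log L)^3$, both $q_p$ and $\theta_p^t$ are at most $\exp(-\frac12(\log L)^3)$, so such primes are negligible in the estimates below. For larger $p$,
\begin{equation}\label{eq:theta}
\theta_p^t=q_p\Big(1-\frac{t-L}p+O\Big(\frac{L+(t-L)^2}{p^2}\Big)\Big),
\end{equation}
and $q_p\sim\e^{-L/p}$. The prime number theorem, with its classical error term, and the identity $\int_0^y\e^{-L/t}\,\mathrm dt=L\int_u^\infty\e^{-v}v^{-2}\,\mathrm dv$ give
\begin{equation}\label{eq:sizes}
\lambda\asymp\frac{y^2\e^{-u}}{L\log y},\qquad\lambda^*\asymp\frac12\lambda\e^{-u},\qquad\sum_{p\le y}\frac{q_p}{p^i}\ll\frac\lambda{y^i}\quad(i=1,2).
\end{equation}
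In the first two relations, $\asymp$ becomes $\sim$ when $u\to\infty$.

Let $Z$ be a sum of independent Bernoulli variables with means $q_p$, for $p\le y$. Define $Z_t$ in the same way with means $\theta_p^t$. The mixture $Z_K$ satisfies $\PP(Z_K=k)=\sum_{\#\Ss=k}M(\Ss)$.

\begin{lem}\label{lem:indep}
Uniformly in this range, $\dtv(f,Z)=o(\e^{-u})$.
\end{lem}
\begin{proof}
We have $\sum_\Ss M_K(\Ss)\prod_{p\mid a,\,p\notin\Ss}w_p=\prod_{p\mid a}2\theta_p^K$. So summing \eqref{eq:master} over $\Ss$, and using \eqref{eq:geom} and \eqref{eq:bw}, gives
\[ \dtv(f,Z_K)\ll\E\sum_{p\le y}b_p\theta_p^K+(\log x)^{-1/8}=\sum_{p\le y}b_pq_p+(\log x)^{-1/8}. \]
This is $o(\e^{-u})$. Indeed, the primes outside $\Ee$ contribute $\ll\lambda(\log_2y)/y$, which suffices by \eqref{eq:sizes}. For the primes of $\Ee$ above $L/(\log L)^3$, use $q_p\le\e^{-u}$ and the convergence of $\sum_{p\in\Ee}b_p$.

Next we remove the randomness in $K$. Let $G_t=\prod_{p\le y}(1+\theta_p^t(z-1))$ be the generating function of $Z_t$. Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial in $z$. This norm is submultiplicative.

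A sum of independent Bernoulli variables with variance $v$ is unimodal, and its characteristic function at $\xi$ is at most $\e^{-v(1-\cos\xi)}$ in size. Its point probabilities are therefore $O(v^{-1/2})$, and its generating function $G$ has $\|(z-1)G\|\ll v^{-1/2}$. Suppose that $|t-L|\le L^{2/3}$, and let $\tilde G$ be $G_t$ with two factors omitted. Then $\|(z-1)^2\tilde G\|\ll1/\lambda$. This is trivial for bounded $\lambda$; otherwise split the factors into two groups, each of variance $\gg\lambda$. Differentiating twice in $t$, we obtain
\[ \|G_t''\|\ll\frac1\lambda\Big(\sum_{p\le y}\frac{\theta_p^t}p\Big)^2+\sum_{p\le y}\frac{\theta_p^t}{p^2}\ll\frac\lambda{y^2}. \]
Now $\E G_K-G_L=\E[G_K-G_L-(K-L)G_L']$. For $|K-L|\le L^{2/3}$ apply Taylor's theorem, and for other $K$ use $\|G_L'\|\ll1$ and \eqref{eq:tail}. The result is $\dtv(Z_K,Z_L)\ll L\lambda/y^2$. Also $\dtv(Z_L,Z)\le\sum_{p\le y}|\theta_p^L-q_p|\ll L\lambda/y^2$. Finally, $L\lambda/y^2\asymp\e^{-u}/\log y$.
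\end{proof}

\begin{proof}[Proof of the two estimates in Theorem \ref{thm:poisson} for $y\le L$]
Barbour and Hall \cite{BH} proved that a sum of independent Bernoulli variables, whose means have sum $\lambda$ and sum of squares $\lambda^*$, satisfies
\[ \tfrac1{32}\min\{1,1/\lambda\}\lambda^*\le\dtv(Z,\Po(\lambda))\le\min\{1,1/\lambda\}\lambda^*. \]
Moreover, this distance is $\sim\lambda^*/(\lambda\sqrt{2\pi\e})$ if $\lambda\to\infty$ and $\lambda^*/\lambda\to0$; see \cite{DP,Ro}. Combine these facts with \eqref{eq:sizes} and Lemma \ref{lem:indep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:double}]
We have $L/(A+\Lambda B)=\log L-3\log_2L-\Lambda+o(1)$. So \eqref{eq:sizes} gives $\lambda^*\to2\e^\Lambda$ at $y=2(A+\Lambda B)$. Throughout the range, then, $\lambda^*\ll1$, $u\to\infty$, and
\begin{equation}\label{eq:small}
L\lambda^2/y^2\asymp\lambda^*/\log y\ll1/\log L.
\end{equation}
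In particular $\lambda\ll\sqrt L$. The sets $\Ss$ containing a prime $p\le\log L$ have total weight $\ll\exp(-L/(2\log L))$, both for $M$ and (by Proposition \ref{prop:coprime}) for $\PP$. This is $o(\e^{-\lambda})$, as is $\PP(K<L/2)$. Theorem \ref{thm:local} applies uniformly to the other sets of size $k$. It therefore suffices to estimate $\PP(Z_K=k,\ K\ge L/2)$.

Let $\mu(t)=\sum_{p\le y}\theta_p^t$. If $|t-L|\le\sqrt L(\log L)^{1/4}$, then $\mu(t)=\lambda+o(1)$ by \eqref{eq:theta} and \eqref{eq:small}. Also $\sum\theta_p^{2t}=\lambda^*+o(1)$ and $\max\theta_p^t=o(1)$. Hence
\[ \PP(Z_t=k)=\prod_{p\le y}(1-\theta_p^t)\sum_{\#\Ss=k}\,\prod_{p\in\Ss}\frac{\theta_p^t}{1-\theta_p^t}\sim\e^{-\lambda-\lambda^*/2}\frac{\lambda^k}{k!}. \]
The variable $K$ lies in this interval with probability $1-o(1)$. For any $t\ge L/2$, the same identity and the convexity of $\mu$ give
\[ \PP(Z_t=k)\ll\mu(t)^k\e^{-\mu(t)}\ll\lambda^k\e^{-\lambda}\big(1+\e^{\lambda-\mu(t)}\big)\ll\lambda^k\e^{-\lambda}\big(1+\e^{h(t-L)}\big), \]
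where $h=-\mu'(L)\ll\lambda/y\ll L^{-1/2}$. Since $\E\,\e^{2h(K-L)}\ll1$, Cauchy--Schwarz shows that the remaining $K$ contribute $o(\lambda^k\e^{-\lambda})$.
\end{proof}

\section{From Poisson to Gauss}\label{sec:gauss}
We prove Theorem \ref{thm:gauss} in three ranges, which suffices on passing to subsequences.

\subsection*{The range $y\le L$} By \eqref{eq:sizes}, $V\asymp\lambda\to\infty$, $H=o(1)$ and $LH^2=o(V)$. The theorem follows from Lemma \ref{lem:indep} and the central limit theorem for $Z$.

\subsection*{The range $L<y\le\exp((\log L)^2)$} Here $V\gg L/\log L$ and $H\ll\log_2L$. So $\sigma^2\sim V+LH^2$ and $H^2=o(\sigma)$. We show that the moments of $(f-\lambda)/\sigma$ tend to the normal moments. Let
\[ \Phi(s)=\sum_{d\mid P}s^{\omega(d)}R(d)\,\E\,\alpha(d)^K,\qquad\Psi(\tau)=\e^{-\tau\lambda/\sigma}\Phi(\e^{\tau/\sigma}-1). \]
By Proposition \ref{prop:coprime}, the coefficients of $s^j$ in $\Phi(s)$ and in $\E(1+s)^f$ differ by $O(y^j(\log x)^{-0.9})$. Since $y=(\log x)^{o(1)}$, the $j$th moment is $\Psi^{(j)}(0)+o(1)$ for each fixed $j$. It is thus enough to show that $\Psi(\tau)\to\e^{\tau^2/2}$ uniformly for complex $|\tau|\le1$.

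Put $\zeta=\tau/\sigma$ and $s=\e^\zeta-1$. Expanding $R(d)$ gives
\[ \Phi(s)=\E\bigg[\prod_{p\le y}(1+s\theta_p^K)\sum_{a\mid P}c(a)\prod_{p\mid a}\frac{s\theta_p^K}{1+s\theta_p^K}\bigg]. \]
As $|s|\sum_{p\le y}b_p\ll(\log_2y)^2/\sigma=o(1)$, the sum on $a$ is $1+o(1)$ uniformly in $K$, by \eqref{eq:geom}. Uniformly for $0\le\theta\le1$,
\[ \log(1+s\theta)=\theta\zeta+\tfrac12\theta(1-\theta)\zeta^2(1+O(|\zeta|)). \]
So with $\mu(K)=\sum_{p\le y}\theta_p^K$ and $V(K)=\sum_{p\le y}\theta_p^K(1-\theta_p^K)$,
\[ \Psi(\tau)=\E\exp\Big(\zeta(\mu(K)-\lambda)+\big(\tfrac12+o(1)\big)\zeta^2V(K)+o(1)\Big). \]
For all $K$ we have $|\theta_p^K-q_p|\ll(|K-L|+1)/p$. Hence $\mu(K)-\lambda$ and $V(K)-V$ are $O((|K-L|+1)\log_2L)$. When $|K-L|>L^{0.6}$, the exponent is therefore $O(|K-L|L^{-1/2}\log L)$, and these $K$ contribute $o(1)$ by \eqref{eq:tail}. For the other $K$ we have $V(K)=V+o(\sigma^2)$, while \eqref{eq:theta} and $\sum q_p/p^2\ll1/L$ give $\mu(K)=\lambda-(K-L)H+O(L^{0.2})$. Thus
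\[ \Psi(\tau)=\e^{\zeta^2V/2}\,\E\,\e^{-\zeta H(K-L)}+o(1)=\exp\big(\tfrac12\zeta^2V+L(\e^{-\zeta H}-1+\zeta H)\big)+o(1). \]
Since $\zeta H\ll L^{-1/2}$, this is $\e^{\tau^2/2}+o(1)$.

\subsection*{The range $\exp((\log L)^2)<y\le x$} As in \cite{EP}, we reduce to an additive function. Put $y_1=L^3$. Now $H=\log_2y-\log_2y_1+O(1)$, so $H\asymp\log_2y$ and $H\le L$. Also $V\ll LH$, whence
\[ \sigma^2\sim LH^2-\tfrac23H^3\asymp LH^2. \]
The previous range, applied with $y_1$, has variance $O(L)$. So $f(n,y_1)-\sum_{p\le y_1}q_p$ is $o(\sigma)$ in probability.

The proportion of $n$ for which some $p>y_1$ has $p^2\mid n$, or divides $\ell-1$ for two primes $\ell\mid n$, is $\ll\sum_{p>y_1}L^2/p^2=o(1)$ by Lemma \ref{lem:S}. For all other $n$,
\begin{equation}\label{eq:additive}
f(n,y)=f(n,y_1)+\pi(y)-\pi(y_1)-\sum_{\ell\mid n}h(\ell),
\end{equation}
where $h(\ell)=\#\{y_1<p\le y:p\mid\ell-1\}$. We compare $h(\ell)$ with $\bar h(\ell)=\sum_{y_1<p\le\min\{y,\ell\}}1/(p-1)$. For $\sqrt t<\ell\le t$,
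\[ h(\ell)-\bar h(\ell)=\sum_{y_1<p\le\min\{y,t^{1/5}\}}\Big(\mathbf 1_{p\mid\ell-1}-\frac1{p-1}\Big)+O(1), \]
and the error vanishes if $t\ge y^5$. By Bombieri--Vinogradov, the sum on the right has total $O(t/(\log t)^2)$ over $\ell\le t$, and its square has total $O(Ht/\log t)$. The primes $\ell\le\sqrt t$ are negligible. Partial summation gives
\[ \sum_{\ell\le x}\frac{h(\ell)-\bar h(\ell)}\ell\ll\log_2y\ll H,\qquad\sum_{\ell\le x}\frac{(h(\ell)-\bar h(\ell))^2}\ell\ll LH. \]
By the Tur\'an--Kubilius inequality, replacing $h$ by $\bar h$ changes \eqref{eq:additive} by $o(\sigma)$ in probability.

We have $0\le\bar h\ll H\ll\sigma/\sqrt L$, so the primes $\ell>x^{1/\log L}$ contribute $o(\sigma)$ to $\sum_{\ell\mid n}\bar h(\ell)$. By the Kubilius model \cite[Chapter 3]{El}, the events $\ell\mid n$ for the smaller $\ell$ are jointly within $o(1)$, in total variation, of independent events of probabilities $1/\ell$. Mertens' theorem gives
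\begin{align*}
\sum_{\ell\le x}\frac{\bar h(\ell)}\ell&=\sum_{y_1<p\le y}\frac{L-\log_2p+O(1)}{p-1}=\sum_{y_1<p\le y}(1-q_p)-\tfrac12H^2+O(H\log_2L),\\
\sum_{\ell\le x}\frac{\bar h(\ell)^2}\ell&=\int_0^{L-\log_2y_1}\min\{H,v\}^2\,\mathrm dv+O(LH)\sim\sigma^2.
\end{align*}
By Lindeberg's theorem, $\sum_{\ell\mid n}\bar h(\ell)$ is asymptotically normal with this mean and variance. Inserting this in \eqref{eq:additive} completes the proof of Theorem \ref{thm:gauss}.

\begin{proof}[End of the proof of Theorem \ref{thm:poisson}]
Since $\e^{-L/y}\asymp1$ for $y\ge L$, only the last assertion remains. Suppose that $y\gg L$. Then $\lambda^*\asymp\lambda\asymp\pi(y)$. Also $LH^2=o(\lambda)$: for $y\le L$ use \eqref{eq:sizes}, and for $y>L$ use $H\ll\log(2y/L)/\log L$. As $V=\lambda-\lambda^*$, we get $\sigma^2\le(1-\delta)\lambda$ for some fixed $\delta>0$.

Consider the interval with center $\lambda+\frac12H^2\sim\lambda$ and radius $\sqrt\lambda$, and let $\mathcal N$ be standard normal. By Theorem \ref{thm:gauss}, $f$ lies in this interval with probability at least $\PP(|\mathcal N|\le(1-\delta)^{-1/2})-o(1)$. A Poisson variable does so with probability at most $\PP(|\mathcal N|\le1)+o(1)$, since only parameters $\sim\lambda$ need be considered.
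\end{proof}

\section{Large primorials}\label{sec:large}
We now prove Theorem \ref{thm:large}. Put $m=\pi(y)$. By partial summation, $\log(y\#)=m\log y-m+o(m)$, and the same holds for $\log\phi(y\#)$. So our goal is
\begin{equation}\label{eq:goal}
\PP(y\#\mid\phi(n))=\frac{\Xi}{y\#}\,\e^{o(m)},\qquad\text{where }\Xi=(\kappa/\e)^m\e^{\kappa-L}.
\end{equation}
Note that $\kappa\le L+m$. Call $y$ \emph{moderate} if $y\le\exp(L^{1/3})$, and \emph{large} otherwise. For large $y$ we have $\kappa\sim m/\log y$, so that $\kappa$ and $L$ are $o(m)$.

\subsection*{The upper bound} We sum over factorizations of the divisor, a familiar device (see, for example, \cite{Pol}). Suppose that $y\#\mid\phi(n)$, and let $d_0$ be the product of the $p\le y$ with $p^2\mid n$. Assign every other $p\le y$ to a prime $\ell\mid n$ with $p\mid\ell-1$. This gives a factorization $y\#=d_0d_1\cdots d_r$ and distinct primes $\ell_i\equiv1\pmod{d_i}$ with $d_0\ell_1\cdots\ell_r\mid n$. Treating each prime in $d_0$ as a factor of its own, we get
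\[ \PP(y\#\mid\phi(n))\le\sum_{\{d_1,\dots,d_r\}}\prod_{i=1}^r\Big(S(x;d_i)+\frac1{d_i}\Big), \]
summed over the unordered factorizations of $y\#$ into factors exceeding $1$. These correspond to the partitions of an $m$-element set, for which Dobi\'nski's formula reads
\[ \mathcal B(z):=\sum_{\{d_1,\dots,d_r\}}z^r=\e^{-z}\sum_{N\ge0}N^m\frac{z^N}{N!}. \]
The function $N^m(L/\kappa)^N$ is largest at $N=\kappa$, where it equals $(\kappa/\e)^m$. Hence $\mathcal B(vL)\le(\kappa/\e)^m\e^{v(\kappa-L)}$ for all $v>0$.

By Lemma \ref{lem:S}, for $1<d\mid y\#$,
\[ S(x;d)+\frac1d\le\frac L{\phi(d)}\min\Big\{\Big(1+\frac{C\log y}L\Big)^{\omega(d)},\ C\Big\}. \]
So the probability is at most $\e^{o(m)}\mathcal B(L)/\phi(y\#)$ for moderate $y$, and at most $\mathcal B(CL)/\phi(y\#)$ for large $y$. In both cases the upper bound in \eqref{eq:goal} follows.

\subsection*{The lower bound for moderate $y$} For both lower bounds, let $y_0=y/(\log y)^2$, let $\Pp$ be the set of primes in $(y_0,y]$, and put $m'=\#\Pp$. Then
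\[ m-m'\ll\frac m{(\log y)^2},\qquad y_0\#=\e^{o(m)},\qquad\sum_{p\in\Pp}\frac1p\ll\frac{\log_2y}{\log y}. \]
The \emph{type} of a prime $\ell$ is the product of the $p\in\Pp$ dividing $\ell-1$.

Let $y$ be moderate, and put $z=x^{1/y}$ and $J=\lceil10\log y\rceil$. If $d>1$ is a product of at most $J$ distinct primes of $\Pp$, Lemma \ref{lem:S} shows that the primes $\ell\le z$ of type $d$ have reciprocal sum at least
\[ S(z;d)-\sum_{p\in\Pp,\ p\nmid d}S(z;dp)\ge(1-o(1))L/d. \]
Partition $\Pp$ into blocks of size at most $J$, with products $d_1,\dots,d_r$. Choose primes $\ell_i\le z$ of type $d_i$, and form the integers
\[ n=(y_0\#)^2\ell_1\cdots\ell_rk\le x, \]
where $k$ has no prime factor $\ell\le z$ of type greater than $1$. Then $y\#\mid\phi(n)$, and $n$ determines the $\ell_i$ and the partition.

We have $(y_0\#)^2z^m\le\sqrt x$. So by the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, the admissible $k$ make up a proportion
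\[ \gg\exp\Big(-\sum_{p\in\Pp}S(z;p)\Big)\ge\exp\Big(-\frac{CL\log_2y}{\log y}\Big)=\e^{o(m)} \]
of their range. Here we used $y\ge L\sqrt{\log L}$. It follows that $\PP(y\#\mid\phi(n))\ge\e^{o(m)}\Sigma/y\#$, where $\Sigma$ is the sum of $L^r$ over our partitions.

To bound $\Sigma$, let $N=\lceil\kappa\rceil\le y$, so that $m/N\le\log(\kappa/L)\le\log y$. The proportion of maps $\Pp\to\{1,\dots,N\}$ having a fiber of size at least $J$ is at most $N(\e m/(NJ))^J\le\frac12$. A partition with $r\le N$ blocks is the set of nonempty fibers of $N!/(N-r)!$ maps, and $L^r\ge\e^{-L}L^N/(N-r)!$. Hence
\[ \Sigma\ge\frac12\e^{-L}\frac{L^N}{N!}N^{m'}. \]
By Stirling's formula, $L^N/N!=\e^{\kappa-m+o(m)}$. Also $N^{m'}=\kappa^m\e^{o(m)}$. So $\Sigma\ge\Xi\,\e^{o(m)}$, as required.

\subsection*{The lower bound for large $y$} Now there may be little room, and we must take $\ell_i$ not much larger than $d_i^2$. Put $j=\lfloor\log y\rfloor$ and $X=y^{(2+\epsilon)j}$. Call a product $d$ of $j$ distinct primes of $\Pp$ \emph{good} if at least $X/(4d\log X)$ primes $\ell\le X$ have type $d$. These moduli are too sparse for the Bombieri--Vinogradov theorem itself, but the inequality behind that theorem is enough.

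\begin{lem}\label{lem:good}
If $y$ is sufficiently large and $\mathcal R\subset\Pp$ has at least $y/(\log y)^3$ elements, then at least half of the products of $j$ distinct primes of $\mathcal R$ are good.
\end{lem}
\begin{proof}
Let $D(q)$ be the sum of $|\psi(X,\chi)|$ over the primitive characters $\chi$ mod $q$. Vaughan's mean value theorem \cite[Chapter 28]{Da} gives
\[ \sum_{q\le Q}D(q)\ll(X+X^{5/6}Q+X^{1/2}Q^2)(\log XQ)^4. \]
By orthogonality,
\[ |\phi(d)\psi(X;d,1)-\psi(X)|\le\sum_{1<q\mid d}D(q)+O(d(\log X)^2). \]
Average this over our products $d$. A product $q$ of $i$ primes of $\mathcal R$ is at most $y^i$, and divides a proportion at most $(j/\#\mathcal R)^i\le((\log y)^4/y)^i$ of the $d$. Since $(\log y)^{4j}=X^{o(1)}$, the average is
\[ \ll\frac{X(\log y)^{12}}y+X^{o(1)}\big(X^{5/6}+X^{1/2}y^j\big)=o(X). \]
So $\psi(X;d,1)\ge X/(2\phi(d))$ for at least half of the $d$. For these, $\pi(X;d,1)\ge(\frac12-o(1))X/(\phi(d)\log X)$. The primes counted here that are not of type $d$ number at most $\sum_{p\in\Pp,\,p\nmid d}\pi(X;dp,1)$. This is $o(X/(\phi(d)\log X))$ by Brun--Titchmarsh.
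\end{proof}

Choose good $d_1,d_2,\dots$ in turn, each from the primes not yet used, until fewer than $y/(\log y)^3$ primes of $\Pp$ remain. The number $r$ of steps satisfies $rj=m+O(m/(\log y)^2)$. By Lemma \ref{lem:good}, the number of sets $\{d_1,\dots,d_r\}$ so obtained is at least
\[ \frac1{r!}\prod_{i=0}^{r-1}\frac12\binom{m'-ij}j=\frac{m'!}{2^r\,r!\,(j!)^r\,(m'-rj)!}. \]
Up to errors $o(m)$, the logarithms of $m'!$, $(j!)^r$, $r!$ and $2^r(m'-rj)!$ are $m\log m-m$, $m\log j-m$, $m$ and $0$. So the number of sets is at least $(m/(\e j))^m\e^{o(m)}=\Xi\,\e^{o(m)}$.

For each set, put $d_0=y\#/(d_1\cdots d_r)=\e^{o(m)}$. Choose primes $\ell_i\le X$ of type $d_i$, and form
\[ n=d_0^2\ell_1\cdots\ell_rk\le x, \]
with $k$ a prime exceeding $X$. Again $y\#\mid\phi(n)$. The $\ell_i$ are the prime factors of $n$ in $(y,X]$, so $n$ determines all of the choices. Since $y\le(\frac12-\epsilon)\log x$,
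\[ d_0^2X^r\le\e^{(2+\epsilon+o(1))y}\le x^{1-\epsilon},\qquad X=x^{o(1)}. \]
Thus there are $\gg x/(d_0^2X^r\log x)$ choices for $k$. Each set $\{d_1,\dots,d_r\}$ therefore accounts for a proportion
\[ \gg\frac1{d_0^2\log x}\prod_{i=1}^r\frac1{4d_i\log X}=\frac{\e^{o(m)}}{y\#} \]
of the $n\le x$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:large}.

\section{A remaining problem}\label{sec:open}
Does Theorem \ref{thm:large} hold for all $y\le(1-\epsilon)\log x$? The upper bound does. The lower bound would follow from the argument above if Lemma \ref{lem:good} held with $X=y^{(1+\epsilon)j}$, which we are unable to prove. That statement would produce many primes $\ell\le X$ for which $\ell-1$ has a divisor exceeding $X^{1-\epsilon}$ composed of primes below $\exp(\sqrt{\log X})$. By comparison, the recent preprint \cite{OA} on smooth shifted primes treats the smoothness bound $X^\delta$ with $\delta$ fixed.

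\end{document}
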